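# Ray Approximation of Random Walks on Groups: Kaimanovich's Criterion Has No Converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Poisson boundary of a random walk on a group need not determine the path up to sublinear error. Thus the sufficient condition in Kaimanovich's ray criterion is not necessary. For simple random walk on a lamplighter group with finite abelian lamps, the condition fails exactly when the base has cubic or quartic growth. It also fails for every centered, finitely supported, non-Liouville walk on an abelian-by-$\mathbb Z^3$ group. Finally, we give a Cayley graph on which simple random walk stays linearly far from every geodesic ray.

## 1. Introduction

Let $\Gamma$ be a finitely generated group with a left-invariant word metric $d$, and let $\mu$ be a finitely supported probability measure on $\Gamma$. The **$\mu$-walk** is $X_n:=Y_1\cdots Y_n$, where the $Y_i$ are independent with law $\mu$. Its **Poisson boundary** is the factor of path space defined by the $\sigma$-field $\mathcal I$ of shift-invariant events. A **ray approximation** is a sequence of $\mathcal I$-measurable random elements $\pi_n\in\Gamma$ such that
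$$d(X_n,\pi_n)/n\to0\quad\text{a.s.}$$
Whether one exists does not depend on the choice of word metric.

The **ray criterion** of Kaimanovich (1985, 2000) says that if the $\pi_n$ can be computed from a candidate boundary, then that candidate is the whole Poisson boundary. The existence of a ray approximation is also a noncommutative law of large numbers: Kaimanovich (1987) showed that in symmetric spaces, approximation by a geodesic ray is equivalent to the multiplicative ergodic theorem. Two questions arise.

1. Does every walk have a ray approximation? In other words, does the ray criterion have a converse?
2. Does simple random walk on every Cayley graph stay within distance $o(n)$ of some geodesic ray?

The second is the Cayley graph case of the general question formulated in the introduction of Tiozzo (2015). We show that both have negative answers, and we answer the first completely for a standard family of walks.

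Let $\mathfrak L$ be a nontrivial finite abelian group, written additively. Let $\Lambda$ be an infinite group with identity $o$ and a finite symmetric generating set $\Theta\not\ni o$. The **lamplighter group** $\mathfrak L\wr\Lambda$ consists of the pairs $(\phi,x)$, where $x\in\Lambda$ and $\phi\colon\Lambda\to\mathfrak L$ has finite support. The product is
$$(\phi,x)(\psi,y):=\bigl(\phi+\psi(x^{-1}\,\cdot\,),\,xy\bigr).$$
We use the generators
$$[a,s,b]:=(a\mathbf 1_o+b\mathbf 1_s,\,s)\qquad(a,b\in\mathfrak L,\ s\in\Theta).$$
Right multiplication by $[a,s,b]$ adds $a$ to the lamp at the current site $x$, moves to $xs$, and adds $b$ to the lamp there. **Simple random walk** on $\mathfrak L\wr\Lambda$ has steps uniform on these generators.

**Theorem 1.1.** *Simple random walk on $\mathfrak L\wr\Lambda$ has a ray approximation iff $\Lambda$ has neither cubic nor quartic growth. In these two cases, there is $c>0$ such that every sequence of $\mathcal I$-measurable elements $\pi_n$ satisfies*
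$$\limsup_{n\to\infty} d(X_n,\pi_n)/n\ge c\quad\text{a.s.}\tag{1.1}$$

For cubic growth we prove also that
$$\liminf_{n\to\infty}\mathbf P[d(X_n,\pi_n)\ge cn]>0,\tag{1.2}$$
so even approximation in probability is impossible. Over $\mathbb Z^4$, approximation in probability is possible (Proposition 5.1). Over $\mathbb Z^3$, the obstruction depends neither on the particular steps nor on the wreath product structure.

**Theorem 1.2.** *Let $\Gamma$ be a finitely generated group with a homomorphism onto $\mathbb Z^3$ whose kernel is abelian. Let $\mu$ be a finitely supported probability measure whose support generates $\Gamma$ and whose image in $\mathbb Z^3$ has mean zero. If the Poisson boundary is nontrivial, then there is $c>0$ such that (1.1) and (1.2) hold for every sequence of $\mathcal I$-measurable elements $\pi_n$.*

This covers all symmetric, finitely supported, generating measures on $\mathbb Z_2\wr\mathbb Z^3$, on $\mathbb Z\wr\mathbb Z^3$, and on the free metabelian group of rank 3. Their boundaries are nontrivial by Kaimanovich and Vershik (1983) and Erschler (2004). For these walks, in no Cayley graph does the boundary point determine a geodesic ray that approximates the walk.

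In the second question the ray may depend on the whole path, so a separate example is needed. It is much simpler.

**Theorem 1.3.** *There are a Cayley graph of a solvable group and $c>0$ such that simple random walk a.s. satisfies $\liminf_n d(X_n,\gamma)/n\ge c$ for all geodesic rays $\gamma$.*

Earlier results point in the positive direction. Sublinear tracking of geodesics is known for

- hyperbolic groups (Kaimanovich, 2000);
- actions on uniformly convex, nonpositively curved spaces (Karlsson and Margulis, 1999);
- Teichmüller space, groups with nontrivial Floyd boundary, and lamplighter groups over trees (Tiozzo, 2015);
- word metrics on mapping class groups (Sisto, 2017).

Karlsson and Ledrappier (2006) proved a weaker statement, in terms of horofunctions, that holds on every Cayley graph. Iterates of a nonexpansive map of a normed space need not have a limiting direction (Kohlberg and Neyman, 1981). Sava (2010) remarks that checking the ray criterion can fail, but we know of no earlier proof that some walk has no ray approximation at all.

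For the walks in Theorem 1.1 with transient base, the Poisson boundary is the final configuration of lamps. Erschler (2011) proved this over $\mathbb Z^d$ for $d\ge5$ by a version of the ray criterion, so for those bases the positive half of Theorem 1.1 is essentially hers. Lyons and Peres (2021) treated $d=3,4$ and general bases by other means, and Frisch and Silva (2023) treated all finite-entropy measures whose lamps stabilize. Theorem 1.1 shows that the ray criterion cannot handle $d=3,4$.

Our negative results come from rearranging the steps inside a long loop of the projected walk. The rearrangement preserves the law of the path and its boundary point, but moves the position at an intermediate time by a linear distance. We use reversal of a loop and the exchange of two blocks, the latter as in Diaconis and Freedman (1980). The intersection estimates are of a classical kind (Erdős and Taylor, 1960). For quartic growth, loops are too rare at any single scale, so we apply the second moment method across many scales, as James and Peres (1996) did for cutpoints. The positive result uses heat kernel bounds to count close approaches of the future of the walk to its past, a technique of Lyons and Peres (2021).

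Section 2 contains the general rearrangement lemma. We apply it to cubic and quartic growth in Section 3, and finish the proof of Theorem 1.1 in Section 4. Section 5 concerns $\mathbb Z^4$. Theorems 1.2 and 1.3 are proved in Sections 6 and 7.

## 2. Preliminaries

The letters $c,C$ denote positive constants that depend on the group and the measure and may change from line to line.

We use two facts about the asymptotic entropy $h$ of a finitely supported walk (Derriennic, 1980; Kaimanovich and Vershik, 1983). First, $-n^{-1}\log\mu^{*n}(X_n)\to h$ a.s. Second, $h>0$ iff the Poisson boundary is nontrivial.

On $\mathfrak L\wr\Lambda$, write $X_n=(\Phi_n,S_n)$, so that $\langle S_n\rangle$ is simple random walk on $\Lambda$. Put $p_t(x):=\mathbf P[S_t=x]$. Let $\operatorname{dist}$ be the word metric on $\Lambda$, and let $V(r)$ be the size of a ball of radius $r$.

Either $V(r)\asymp r^D$ for some integer $D\ge1$, or $V(r)/r^D\to\infty$ for every $D$ (Bass, 1972; Gromov, 1981; van den Dries and Wilkie, 1984). Cubic and quartic growth are the cases $D=3$ and $D=4$. We need the following standard bounds, valid for $t\ge1$ (see Hebisch and Saloff-Coste, 1993):
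$$\sup_xp_t(x)\le Ct^{-D/2}\quad\text{if }V(r)\ge cr^D\text{ for all }r,\tag{2.1}$$
$$p_{2t}(o)\ge ct^{-D/2}\quad\text{if }V(r)\asymp r^D.\tag{2.2}$$
Also, the number of distinct sites among $S_0,\dots,S_n$ is a.s. $\alpha n+o(n)$, where $\alpha$ is the probability of never returning to $o$ (Derriennic, 1980).

When $\langle S_n\rangle$ is transient, $\Phi_n$ converges pointwise to an $\mathcal I$-measurable configuration $\Phi_\infty$. Given the base path, the values of $\Phi_\infty$ at the visited sites are independent and uniform on $\mathfrak L$. In particular, $h>0$.

**Lemma 2.1.** *If $\mu$ is finitely supported and $h>0$, then there is $c_0>0$ such that*
$$\eta_L:=\sup_{m\ge L}\ \sup_{x\in\Gamma}\ \mathbf P[d(x,X_m)\le c_0m]\to0\quad\text{as }L\to\infty.$$

*Proof.* Choose $c_0$ so that balls of radius $c_0m$ have at most $e^{hm/4}$ elements. The probability in question is at most $\mathbf P[\mu^{*m}(X_m)>e^{-hm/2}]+e^{-hm/4}$. ∎

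We realize the walk on the space of sequences of steps. For an integer $L$, call $\langle Y_i: L<i\le16L\rangle$ the **window** at scale $L$. A **move** at scale $L$ is a pair $(A,T)$ such that

- $A$ is an event determined by the window;
- $T$ is a measure-preserving bijection that replaces the window by a function of the window and leaves all other steps alone;
- on $A$, the map $T$ preserves the product $Y_{L+1}\cdots Y_{16L}$.

**Lemma 2.2.** *Let $\mu$ be finitely supported and $c_0>0$. Suppose that for every large $L$ we have a finite family of moves $(A_q,T_q)$ at scale $L$, and an involution $q\mapsto q^*$ of the indices such that $T_qA_q=A_{q^*}$. Put*
$$Z_L:=\sum_q\mathbf 1_{A_q},\qquad \kappa_L:=\frac{\mathbf E[Z_L^2]}{\mathbf E[Z_L]^2},\qquad \Delta_q:=d(X_{3L},\,X_{3L}\circ T_q).$$
*Assume that $\mathbf E[Z_L]>0$ and*
$$\sum_q\mathbf P[A_q,\ \Delta_q\le c_0L]\le\tfrac12\mathbf E[Z_L].\tag{2.3}$$
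*Then for all $\mathcal I$-measurable $\pi_n$, the following hold with $c=c_0/7$.*

*(i) If $\kappa_L$ is bounded, then (1.2) holds.*

*(ii) If the sum of $1/\kappa_L$ over large powers $L$ of $16$ diverges, then (1.1) holds.*

*Proof.* Let $E_L$ be the event that $d(X_{3L},\pi_{3L})>c_0L/2$. On $A_q$, the original path and its image under $T_q$ agree from time $16L$ on. Hence $\pi_{3L}\circ T_q=\pi_{3L}$ a.s. on $A_q$. By the triangle inequality,
$$\mathbf 1_{E_L}+\mathbf 1_{E_L}\circ T_q\ge1\quad\text{on }A_q\cap[\Delta_q>c_0L].$$

Let $F$ be an event of positive probability determined by $Y_1,\dots,Y_L$. It is $T_q$-invariant and independent of the window. The variable $\Delta_q$ depends only on the window, because $d$ is left-invariant. Therefore,
$$\mathbf P[A_q\cap E_L\mid F]+\mathbf P[A_{q^*}\cap E_L\mid F]\ge\mathbf P[A_q,\ \Delta_q>c_0L].$$
Summing over $q$ and using (2.3), we obtain
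$$\mathbf E[Z_L\mathbf 1_{E_L}\mid F]\ge\tfrac14\mathbf E[Z_L].\tag{2.4}$$

Take $F$ to be the whole space. The Cauchy–Schwarz inequality then gives $\mathbf P(E_L)\ge1/(16\kappa_L)$. For a general time $n$, use this with $L=\lfloor n/3\rfloor$ and with $\pi_n$ in place of $\pi_{3L}$. Since $d(X_n,X_{3L})$ is bounded, (i) follows.

For (ii), fix an event $F$ of positive probability determined by finitely many steps. Given a large $L_0$, choose a finite set of powers $L\ge L_0$ of $16$ such that $s:=\sum_L1/\kappa_L\ge1$. Put
$$U:=\sum_L\frac{Z_L}{\kappa_L\,\mathbf E[Z_L]}.$$
The windows are disjoint, so the $Z_L$ are independent of each other and of $F$. Thus $\mathbf E[U^2\mid F]\le s^2+s\le2s^2$.

Let $E$ be the union of the corresponding events $E_L$. By (2.4), $\mathbf E[U\mathbf 1_E\mid F]\ge s/4$, whence $\mathbf P[E\mid F]\ge1/32$. Letting $L_0\to\infty$ gives
$$\mathbf P[E_L\text{ occurs for infinitely many }L\mid F]\ge1/32.$$
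Since $F$ is arbitrary, Lévy's 0–1 law shows that infinitely many $E_L$ occur a.s. ∎

## 3. Cubic and Quartic Growth

Traversing a loop backwards leaves the same lamps at its end, but lights them in the opposite order. This is the move we use.

**Theorem 3.1.** *If $V(r)\asymp r^D$ with $D\in\{3,4\}$, then simple random walk on $\mathfrak L\wr\Lambda$ satisfies (1.1). If $D=3$, it also satisfies (1.2).*

*Proof.* The base walk is transient by (2.1), so $h>0$. Let $c_0$ and $\eta_L$ be as in Lemma 2.1.

For a generator $y=[a,s,b]$, put $\bar y:=[b,s^{-1},a]$. Consider the pairs $q=(i,j)$ with $L\le i<2L$, $\ 7L\le j<8L$, and $j-i$ even. Let $A_q:=[S_i=S_j]$, and let $T_q$ replace
$$(Y_{i+1},\dots,Y_j)\quad\text{by}\quad(\bar Y_j,\dots,\bar Y_{i+1}).$$
This is a measure-preserving involution that preserves $A_q$. On $A_q$, the new steps traverse the same loop backwards and add the same elements of $\mathfrak L$ at the same sites. Since $\mathfrak L$ is abelian, the product of the steps is unchanged. Hence $(A_q,T_q)$ is a move, and we take $q^*=q$. By (2.2),
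$$\mathbf E[Z_L]\ge cL^{2-D/2}.\tag{3.1}$$

Next we verify (2.3). With $m:=3L-i\in(L,2L]$, we have
$$\Delta_q=d\bigl(Y_{i+1}\cdots Y_{3L},\ \bar Y_j\cdots\bar Y_{j-m+1}\bigr).$$
The two products are independent and have law $\mu^{*m}$, so $\mathbf P[\Delta_q\le c_0L]\le\eta_L$. Neither product involves the steps with indices in $(3L,5L]$. Given all other steps, $A_q$ prescribes the value of $S_{3L}^{-1}S_{5L}$. Thus (2.1) gives
$$\mathbf P[A_q,\ \Delta_q\le c_0L]\le CL^{-D/2}\eta_L.$$
There are at most $L^2$ indices $q$, so (2.3) follows from (3.1) for large $L$.

It remains to bound the second moment. Let $q=(i,j)$ and $q'=(i',j')$ with $i\le i'$, and put $u:=i'-i$ and $v:=|j'-j|$. If $j\le j'$, then by symmetry of the base walk,
$$\mathbf P(A_q\cap A_{q'})=\sum_xp_u(x)\,p_{j-i'}(x^{-1})\,p_v(x)\le CL^{-D/2}p_{u+v}(o).$$
If $j'\le j$, the probability equals $p_{j'-i'}(o)\,p_{u+v}(o)$, which obeys the same bound. Therefore,
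$$\mathbf E[Z_L^2]\le CL^{2-D/2}\sum_{0\le u,v\le L}(1+u+v)^{-D/2}.$$
The sum is $O(\sqrt L)$ when $D=3$ and $O(\log L)$ when $D=4$. In view of (3.1), we get $\kappa_L\le C$ in the first case and $\kappa_L\le C\log L$ in the second. Since $\sum_k1/k=\infty$, Lemma 2.2 gives the result. ∎

## 4. Proof of Theorem 1.1

Suppose first that $V(r)\asymp r^D$ with $D\le2$. The base walk is recurrent by (2.2), so it visits $o(n)$ sites by time $n$. Following a spanning tree of these sites shows that the word length of $X_n$ is $o(n)$. Hence we may take every $\pi_n$ to be the identity.

In view of Theorem 3.1, it remains to prove the following.

**Theorem 4.1.** *If $V(r)\ge cr^5$ for all $r$, then simple random walk on $\mathfrak L\wr\Lambda$ has a ray approximation in which each $\pi_n$ is a function of $\Phi_\infty$.*

The plan is to recover from the final lamps the approximate order in which they were lit. We join two lit sites when they lie within a logarithmic distance of each other. This keeps the lit sites connected along the path, yet creates few shortcuts. Consequently, graph distance from $o$ sorts the lit sites by time, up to a sublinear error. Counting lit sites then tells us where time $n$ falls.

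*Proof.* Let $\mathcal A:=\{o\}\cup\{x:\Phi_\infty(x)\ne0\}$. For $x\in\mathcal A$, let $\tau(x)$ be the time of the first visit to $x$. The law of large numbers for the number of visited sites, together with the conditional independence of the final lamps, gives
$$K(t):=|\{x\in\mathcal A:\tau(x)\le t\}|=\beta t+o(t)\quad\text{a.s.},\tag{4.1}$$
where $\beta:=\alpha(1-1/|\mathfrak L|)>0$.

Let $N$ be a power of $2$, and put $r:=2\log_2N$. We claim that
$$\mathbf P[\operatorname{dist}(o,S_t)\le r]\le C(\log N)^Ct^{-5/2}\qquad(t\ge N^{1/10}).\tag{4.2}$$
The left side is at most $V(r)\sup_xp_t(x)$. If $\Lambda$ has polynomial growth, then $V(r)\le C(\log N)^C$, and (2.1) applies with $D=5$. Otherwise, $V(r)\le N^C\le t^{10C}$, and (2.1) applies with $D$ as large as we wish.

A **link** is a pair of times $i<j$ with $i\le N$ and $\operatorname{dist}(S_i,S_j)\le r$. Its **span** is $j-i$. Almost surely, the following hold for all large $N$.

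(a) No link has span greater than $N^{3/4}$.

(b) The spans that exceed $N^{1/10}$ have sum at most $N^{39/40}$.

(c) For each $i\le N$, the configuration $\Phi_\infty$ is nonzero at one or more of the first $r$ distinct sites of $S_i,S_{i+1},\dots$.

Indeed, by (4.2), the probability that (a) fails is at most $C(\log N)^CN^{-1/8}$. The expectation of the sum in (b) is at most $C(\log N)^CN^{19/20}$, so (b) fails with probability at most $C(\log N)^CN^{-1/40}$. Finally, (c) fails with probability at most $(N+1)2^{-r}$. These bounds are summable over the powers of $2$, so the Borel–Cantelli lemma applies. Assume (a)–(c) from now on.

Form a graph on $\mathcal A$ by joining distinct points whose distance in $\Lambda$ is at most $r$. Write $\delta$ for its graph distance, and put $\delta(x):=\delta(o,x)$. For $x,y\in\mathcal A$, we have
$$\delta(x,y)\le\tau(y)-\tau(x)\qquad\text{if }\tau(x)\le\tau(y)\le N.\tag{4.3}$$
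To see this, consider consecutive times $i<i'\le N$ at which the base walk is in $\mathcal A$. By (c), it visits at most $r-1$ distinct sites strictly between these times. Hence $\operatorname{dist}(S_i,S_{i'})\le r$, and (4.3) follows.

We next show that for large $N$ and $x,y\in\mathcal A$,
$$\delta(x)<\delta(y)\qquad\text{if }\ \tau(x)+N^{0.99}\le\min\{\tau(y),N\}.\tag{4.4}$$
By (4.3), $\delta(x)$ is finite, so we may assume that $\delta(y)$ is finite too. Take a shortest path $o=z_0,z_1,\dots,z_m=y$. Let $p$ be the last index with $\tau(z_p)\le\tau(x)$. The pair $(\tau(z_p),\tau(z_{p+1}))$ is a link, so (a) gives $\tau(x)-\tau(z_p)\le N^{3/4}$. By (4.3),
$$\delta(x)\le p+N^{3/4}.$$

Let $p'>p$ be the first index with $\tau(z_{p'})\ge\tau(x)+N^{0.99}$. The edges between $z_p$ and $z_{p'}$ along which $\tau$ increases give distinct links, whose spans sum to at least $N^{0.99}$. By (b), spans of size at most $N^{1/10}$ contribute at least $N^{0.99}/2$ to this sum. Therefore
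$$\delta(y)\ge p'\ge p+N^{0.89}/2,$$
which proves (4.4).

We can now define $\pi_n$. Choose $N$ with $N/4<n\le N/2$. List the component of $o$ in order of increasing $\delta(\cdot)$, breaking ties by a fixed enumeration of $\Lambda$. Let $P_n$ consist of the first $\lceil\beta n\rceil$ points of the list, and let $w_n$ be the last of these. Put
$$\pi_n:=(\Phi_\infty\mathbf 1_{P_n},\,w_n).$$
If the component is too small, let $\pi_n$ be the identity. By (4.1) and (4.3), this happens only finitely often. Clearly $\pi_n$ is a function of $\Phi_\infty$.

Fix $\epsilon\in(0,1/4)$. For large $n$, we have $N^{0.99}\le\epsilon n$ and
$$K((1-\epsilon)n)<\lceil\beta n\rceil\le K((1+\epsilon)n).$$
Let $x\in\mathcal A$. If $\tau(x)\le(1-2\epsilon)n$, then by (4.4), every $y$ with $\delta(y)\le\delta(x)$ has $\tau(y)\le(1-\epsilon)n$. Thus $x\in P_n\setminus\{w_n\}$. If $\tau(x)>(1+2\epsilon)n$, then by (4.4), every point first visited by time $(1+\epsilon)n$ precedes $x$. Thus $x\notin P_n$.

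It follows that both $w_n$ and $S_n$ lie in
$$W:=\{S_t:|t-n|\le2\epsilon n\}.$$
Moreover, $\Phi_n$ and $\Phi_\infty\mathbf 1_{P_n}$ agree outside $W$. Indeed, both vanish at a site that is not visited by time $(1+2\epsilon)n$. Any other site outside $W$ was first visited before time $(1-2\epsilon)n$. By (a), it is not visited at or after time $n$, and if its final lamp is nonzero, it belongs to $P_n$.

We can therefore go from $X_n$ to $\pi_n$ by traversing the path segment that defines $W$ at most three times, adjusting the lamps along the way. Hence $d(X_n,\pi_n)\le12\epsilon n$ for all large $n$. Since $\epsilon$ is arbitrary, the proof is complete. ∎

## 5. Approximation in Probability over $\mathbb Z^4$

The use of many scales in Section 3 cannot be avoided for quartic growth.

**Proposition 5.1.** *For simple random walk on $\mathfrak L\wr\mathbb Z^4$, there are functions $\pi_n$ of $\Phi_\infty$ such that $d(X_n,\pi_n)/n\to0$ in probability.*

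*Proof.* By diagonalization, it suffices to find, for each $\epsilon\in(0,1)$, functions $\pi_n$ with
$$\limsup_n\mathbf P[d(X_n,\pi_n)>2\epsilon n]\le\epsilon.$$

First note that for each $R$,
$$\lim_{T\to\infty}\ \sup_n\ \mathbf P\bigl[\|S_t\|\le R\sqrt n\text{ for some }t\ge Tn\bigr]=0.\tag{5.1}$$
Indeed, by Kolmogorov's inequality, there is $R'$ such that after such a visit the walk stays in the ball of radius $R'\sqrt n$ for $n$ steps with probability at least $1/2$. By (2.1), the expected time spent in that ball after time $Tn$ is $O(n/T)$.

Let $B_n(t):=S_{nt}/\sqrt n$, interpolated linearly. By Donsker's theorem, $B_n$ converges in law to a nondegenerate Brownian motion $B$. With $\mathcal A$, $K$, and $\beta$ as in (4.1), which needs only transience, define
$$M_n:=\frac1{\beta n}\sum_{x\in\mathcal A}\delta_{x/\sqrt n},\qquad M:=\int_0^\infty\delta_{B(t)}\,dt.$$
Here $\delta_z$ is the unit mass at $z$. The measure $M_n$ is the image under $B_n$ of the measure with distribution function $t\mapsto K(nt)/(\beta n)$. Thus (4.1) and (5.1) imply that $(B_n,M_n)$ converges in law to $(B,M)$, with the vague topology on measures.

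Almost surely, $B$ tends to infinity and is injective (Dvoretzky, Erdős, and Kakutani, 1950). Two such paths with the same occupation measure have the same image, and so differ by a homeomorphism of $[0,\infty)$ that preserves Lebesgue measure. They are therefore equal. By the Lusin–Souslin theorem, $B$ is a.s. a Borel function of $M$.

Let $\mathcal U$ be the countable family of finite unions of open balls with rational centers and radii. Say that $U\in\mathcal U$ **fits** a path $b$ if $b[0,1-\epsilon]\subset U$ and $b[1,\infty)\cap\overline U=\varnothing$. Almost surely some $U$ fits $B$, and we can choose one as a Borel function of $M$.

Borel sets can be approximated in measure by continuity sets. Hence there is a function $u$, taking finitely many values in $\mathcal U$ and locally constant at almost every value of $M$, such that $u(M)$ fits $B$ with probability at least $1-\epsilon$. Fitting is an open condition when time is restricted to $[0,T]$. The portmanteau theorem and (5.1) therefore give
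$$\liminf_n\mathbf P[u(M_n)\text{ fits }B_n]\ge1-\epsilon.$$

Put $\pi_n:=(\Phi_\infty\mathbf 1_{\sqrt n\,u(M_n)},\,o)$. Suppose that $u(M_n)$ fits $B_n$. Then no site of $\sqrt n\,u(M_n)$ is visited at or after time $n$, and all sites visited by time $(1-\epsilon)n$ lie in that set. So the lamps of $X_n$ and $\pi_n$ differ only at sites visited during $((1-\epsilon)n,n]$. Retracing this segment and then returning to $o$ takes at most $\epsilon n+1+\operatorname{dist}(o,S_{\lfloor(1-\epsilon)n\rfloor})$ steps. The last term is $o(n)$ a.s., which finishes the proof. ∎

## 6. General Steps and Metabelian Groups

For a general measure, a loop cannot be reversed. Instead, we exchange two pieces of the projected path that join the same two points. This preserves the product of the steps because the kernel is abelian.

*Proof of Theorem 1.2.* Let $S_n$ be the image of $X_n$ in $\mathbb Z^3$, and let $p_n$ be its law. This walk has mean zero and its steps generate $\mathbb Z^3$, so it is irreducible. Let $\rho$ be its period. The $\rho$-step walk is irreducible and aperiodic on a subgroup $\Lambda_0$ of finite index.

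By the local central limit theorem (Spitzer, 1976, Section 7), we have $\sup_xp_n(x)\le Cn^{-3/2}$, and
$$p_n(x)\ge cn^{-3/2}\qquad(x\in\Lambda_0,\ \|x\|\le\sqrt n)$$
for all large multiples $n$ of $\rho$. Since $h>0$, we may take $c_0$ and $\eta_L$ from Lemma 2.1.

Consider the quadruples $q=(a,i,j,k)$ with $L\le a<2L$ and with $i,j,k\in[3L,4L)$ multiples of $\rho$. Starting after time $a$, mark three consecutive blocks of steps, of lengths $i$, $j$, and $k$. Write $g_1,g_2,g_3$ for their products. Let
$$A_q:=[S_a=S_{a+i+j},\ S_{a+i}=S_{a+i+j+k}].$$
Let $T_q$ exchange the first and third blocks, keeping the order of the steps within each block. Then $T_q$ preserves measure, and $T_qA_q=A_{q^*}$ for $q^*:=(a,k,j,i)$.

On $A_q$, both $g_1g_2$ and $g_3g_2$ lie in the kernel, so they commute. Cancelling the last factor in $g_1g_2g_3g_2=g_3g_2g_1g_2$ gives
$$g_1g_2g_3=g_3g_2g_1.$$
Thus $(A_q,T_q)$ is a move. For large $L$,
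$$\mathbf P(A_q)=\sum_xp_i(x)\,p_j(-x)\,p_k(x)\ge cL^{-3}.$$
The number of indices $q$ is of order $L^4$, so $\mathbf E[Z_L]\ge cL$.

To check (2.3), put $m:=3L-a\in(L,2L]$. The variable $\Delta_q$ is the distance between the product of the first $m$ steps of the first block and the corresponding product for the third block. These products are independent with law $\mu^{*m}$. Condition on the steps in these two products and on the second block. At least $L$ steps remain in each of the first and third blocks, and $A_q$ prescribes the projected displacement of both remainders. Hence
$$\mathbf P[A_q,\ \Delta_q\le c_0L]\le CL^{-3}\eta_L,$$
and (2.3) holds for large $L$.

Finally, we bound $\kappa_L$. Let
$$J:=|\{(s,t):0\le s\le6L\le t\le14L,\ S_s=S_t\}|.$$
Each $q$ for which $A_q$ occurs is determined by two pairs counted by $J$, namely $(a,\,a+i+j)$ and $(a+i,\,a+i+j+k)$. Thus $Z_L\le J^2$.

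Write $J=\sum_x\ell(x)\ell'(x)$, where $\ell(x)$ and $\ell'(x)$ count the visits to $S_{6L}+x$ during $[0,6L]$ and $[6L,14L]$, respectively. These two fields are independent. Put $G(x):=\sum_{n\le8L}p_n(x)$. Ordering four visits in time gives
$$\mathbf E\Bigl[\prod_{\nu=1}^4\ell'(x_\nu)\Bigr]\le\sum_\sigma\prod_{\nu=1}^4G\bigl(x_{\sigma(\nu)}-x_{\sigma(\nu-1)}\bigr),$$
where $\sigma$ ranges over the permutations of $\{1,2,3,4\}$ and $x_{\sigma(0)}:=0$. As a function of $(x_1,\dots,x_4)$, the right side has $\ell^2$-norm at most $24\|G\|_2^4$. The same bound holds for $\ell$, with $G$ reflected. By the Cauchy–Schwarz inequality, $\mathbf E[J^4]\le24^2\|G\|_2^8$. Moreover,
$$\|G\|_2^2\le C\sum_{n,n'\le8L}\bigl(1+\max\{n,n'\}\bigr)^{-3/2}\le C\sqrt L.$$
Therefore $\mathbf E[Z_L^2]\le CL^2$, and $\kappa_L$ is bounded. Both parts of Lemma 2.2 now apply. ∎

## 7. Geodesic Rays

Our example is modeled on the group $\mathbb Z\wr\mathbb Z_2$ with the generators that Bridson, Burillo, Elder, and Šunić (2012) used to obtain polynomial geodesic growth. We replace $\mathbb Z$ by a group with positive speed.

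*Proof of Theorem 1.3.* Let $H$ be a group with a finite symmetric generating set $\Sigma$ for which simple random walk has speed $v>0$. Let $\Gamma:=H\wr\mathbb Z_2$, whose elements are triples $(h_0,h_1;e)$ with $e\in\{0,1\}$. As generators, take the elements of $\Sigma$, which multiply $h_e$ on the right, and the involution $\sigma$ that changes $e$.

A path from $(h_0,h_1;e)$ to $(h_0',h_1';e')$ uses at least $|h_0^{-1}h_0'|+|h_1^{-1}h_1'|$ edges labeled by $\Sigma$. Some path uses exactly that many and at most two edges labeled $\sigma$. So every geodesic has at most two edges labeled $\sigma$. Along a geodesic ray $\gamma$, therefore, $e$ is eventually constant, and one of the coordinates $h_0,h_1$ remains bounded.

For simple random walk on $\Gamma$, the coordinate $e$ is a symmetric two-state Markov chain. Given that chain, $h_0$ and $h_1$ perform independent simple random walks on $H$. Almost surely, each has made $\lambda n+o(n)$ steps by time $n$, where $\lambda:=|\Sigma|/(2|\Sigma|+2)$. Both coordinates thus have length $v\lambda n+o(n)$. On this event, $\liminf_nd(X_n,\gamma)/n\ge v\lambda$ for every geodesic ray $\gamma$.

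Take $H=\mathbb Z_2\wr\mathbb Z^3$, which has positive speed by Lemma 2.1. Then $\Gamma$ is solvable. ∎

We could also take $H$ to be a nonabelian free group. Then $\Gamma$ acts properly and cocompactly on a product of two trees, where the walk does track a geodesic by Karlsson and Margulis (1999). Unlike the obstruction in Theorems 1.1 and 1.2, this one depends on the metric.

Two questions remain open. We do not know whether simple random walk on $\mathbb Z_2\wr\mathbb Z^3$ tracks a geodesic ray that is allowed to depend on the whole path. Nor do we know whether some finitely supported walk tracks no geodesic ray in any Cayley graph of its group.
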